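\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lnew}{\lambda_1^{\mathrm{new}}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\title[Spectral gap of surface covers]{A short proof of the spectral gap for negatively curved surface covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

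\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact negatively curved surface, and let $\lambda_0$ be the bottom of the spectrum of its universal cover. Hide, Moy and Naud proved that, with high probability, a random cover of $X$ of large degree has no new Laplace eigenvalue below $\lambda_0/2-\varepsilon$. We give a short proof of their theorem from the same combinatorial input. Their Green kernel analysis of non-primitive elements is replaced by an elementary fact about plane curves and the Cauchy--Schwarz inequality. No bound on the decay of the heat kernel and no assumption on the curvature is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $X=\Gamma\backslash\Xt$ is a closed connected orientable surface of genus at least $2$ with a smooth Riemannian metric, $\Xt$ is its universal cover and $\Gamma$ is the deck group. The main example is a metric of negative curvature. A homomorphism $\phi_n$ from $\Gamma$ to the symmetric group $\mathcal S_n$ defines a Riemannian cover of degree $n$,
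$$X_n\eqdef\Gamma\backslash\big(\Xt\times\{1,\ldots,n\}\big),\qquad \gamma.(x,i)=(\gamma x,\phi_n[\gamma](i)).$$
We choose $\phi_n$ uniformly in $\mathrm{Hom}(\Gamma,\mathcal S_n)$, and write $\pp_n$ and $\E_n$ for probability and expectation. Every eigenfunction of the positive Laplacian $\Delta_X$ lifts to $X_n$. The remaining eigenvalues of $\Delta_{X_n}$ are called \emph{new}, and the smallest is denoted by $\lnew(X_n)$. One wants to compare it with
$$\lambda_0\eqdef\inf\mathrm{Sp}(\Delta_{\Xt}),$$
which is positive because $\Gamma$ is not amenable \cite{Brooks}.

Our purpose is to give a short proof of the following result of Hide, Moy and Naud \cite[Theorem 1.1]{HMN}.

\begin{thm}\label{main1}
Let $\varepsilon>0$. With probability tending to $1$ as $n\to+\infty$,
$$\mathrm{Sp}(\Delta_{X_n})\cap\Big[0,\frac{\lambda_0}{2}-\varepsilon\Big]=\mathrm{Sp}(\Delta_X)\cap\Big[0,\frac{\lambda_0}{2}-\varepsilon\Big],$$
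counted with multiplicity. More precisely, this fails with probability $O(n^{-\beta})$ for every $\beta<2\varepsilon/\lambda_0$.
\end{thm}

In \cite{HMN} the curvature is assumed negative, and orientability enters through the presentation of $\Gamma$ used in \S 4.2 there.

The first theorem of this kind for closed surfaces is due to Magee, Naud and Puder \cite{MNP}, who obtained the gap $3/16-\varepsilon$ in curvature $-1$ by the trace method of Broder and Shamir \cite{BS}. Their estimate on fixed points of random permutations (Theorem \ref{thm:MNP} below) is the probabilistic input of \cite{HMN}. It is also ours, and it is the only deep result that we quote. That estimate says nothing about proper powers in $\Gamma$, and the main difficulty in variable curvature is to show that they contribute at most about $\e^{-\lambda_0t}$ to the heat trace. In \cite{HMN} this is done with Gaussian bounds, orbit counting, comparison geometry, Harnack inequalities, an $L^2$ bound for the Green kernel on spheres, and the Ancona--Gou\"ezel inequalities at the bottom of the spectrum \cite{LL}.

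Theorem \ref{main1} is not optimal. Let $V_n^0\subset\C^n$ be the space of vectors with zero sum, and let $\rho_{\phi_n}$ be the representation of $\Gamma$ on $V_n^0$ by permutation of coordinates. A sequence $(\rho_k)$ of such representations \emph{converges strongly} if $\|\rho_k(z)\|\to\|\lambda_\Gamma(z)\|$ for all $z\in\C[\Gamma]$, where $\lambda_\Gamma$ is the right regular representation. The second result of \cite{HMN}, Theorem 1.3 there, also follows in a few lines from our set-up.

\begin{thm}\label{main2}
Let $(X_{n_k})$ be covers of $X$ whose representations $(\rho_k)$ converge strongly, and let $\varepsilon>0$. For $k$ large enough, $\Delta_{X_{n_k}}$ and $\Delta_X$ have the same spectrum in $[0,\lambda_0-\varepsilon]$, counted with multiplicity.
\end{thm}

Magee, Puder and van Handel \cite{MPV} have shown that $\rho_{\phi_n}$ converges strongly in probability. Hence $\lambda_0/2$ can be replaced by $\lambda_0$ in the first assertion of Theorem \ref{main1}; for arbitrary metrics, see Ballmann, Mondal and Polymerakis \cite{BMP}. We neither use nor reprove this. That route is much longer than ours. It requires an effective expansion of the expected number of fixed points to all orders, the polynomial method, the rapid decay property, and again an estimate on proper powers.

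\bigskip
Our argument rests on the following observation. A closed curve on $X$ that represents a $k$-th power, $k\geq2$, can be cut at a self-intersection into two loops that represent $h$ and $h^{k-1}$, for some $h\in\Gamma$. Since roots are unique in $\Gamma$, either loop determines $h$. The sum over $h$ of the weights of such curves is therefore at most a product of two $\ell^2$ norms, and these are controlled by the very definition of $\lambda_0$.

The topological fact involved is classical. It goes back to Hopf's work on chords and loops \cite{Hopf}; see also \cite[Lemma 2]{HT}. The idea of cutting a word that represents a power, and bounding the pieces by the spectral radius, is due to Friedman \cite[Lemma 2.4]{Friedman}. It was developed for random walks on free groups in \cite{MdlS}, on surface groups in \cite[\S 5]{MPV} and on hyperbolic groups in \cite{dlS}. The last two works are the closest to our key step. They use coarse hyperbolic geometry to cut the word into five pieces, up to errors of logarithmic size. Planarity gives two pieces and a bounded error, and we have not seen it used for this purpose before.

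\bigskip
In \S\ref{sec:heat} we replace the heat operator at time $1$ by an operator of finite range, and express the trace of its powers as a sum over $\Gamma$. The tensor decomposition and the truncation are those of \cite{HM} and \cite[\S 5]{HMN}, although we control the error by dominated convergence. The cutting lemma is proved in \S\ref{sec:geom}. Theorem \ref{main1} is proved in \S\ref{sec:proof}, and Theorem \ref{main2} in \S\ref{sec:strong}.

\section{Truncated heat kernels on covers}\label{sec:heat}

Let $H(x,y)$ be the kernel of $\e^{-\Delta_{\Xt}}$. We only need the following standard facts (see \cite{Chavel} for background). The function $H$ is positive, symmetric and $\Gamma$-invariant. The heat operator of any cover of $X$ acts, on functions lifted to $\Xt$, by integration against $H$. In particular $\sum_{\gamma\in\Gamma}H(x,\gamma y)$ is the heat kernel of $X$ at time $1$, which is bounded since $X$ is compact.

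Fix a bounded measurable fundamental domain $\F\subset\Xt$. Let $a_\gamma$ be the operator on $L^2(\F)$ with kernel $H(x,\gamma y)$. It is Hilbert--Schmidt, and $a_\gamma^*=a_{\gamma^{-1}}$. For a unitary representation $(\rho,V)$ of $\Gamma$, define $P_\rho=\sum_{\gamma\in\Gamma}a_\gamma\otimes\rho(\gamma)$ on $L^2(\F;V)$, that is,
$$P_\rho f(x)\eqdef\sum_{\gamma\in\Gamma}\int_\F H(x,\gamma y)\rho(\gamma)f(y)\,\mathrm dy.$$
Cutting $\Xt$ into the translates $\gamma\F$ identifies this operator in three cases.
\begin{itemize}
\item For the trivial representation $\mathbf 1$, it is $\e^{-\Delta_X}$, of norm $1$.
\item For $\lambda_\Gamma$, given by $(\lambda_\Gamma(\gamma)v)(\gamma')=v(\gamma'\gamma)$, it is $\e^{-\Delta_{\Xt}}$, of norm $\e^{-\lambda_0}$. Here a function $f$ on $\Xt$ is viewed as the map $x\mapsto(f(\gamma x))_\gamma$ from $\F$ to $\ell^2(\Gamma)$.
\item For $\rho=\rho_{\phi_n}$, it is the restriction of $\e^{-\Delta_{X_n}}$ to the functions orthogonal to all lifts from $X$. Indeed, these are the maps $f:\Xt\to V_n^0$ with $f(\gamma x)=\rho(\gamma)f(x)$. Thus
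\begin{equation}\label{eq:norm}
\|P_{\rho_{\phi_n}}\|=\exp\big(-\lnew(X_n)\big).
\end{equation}
\end{itemize}

\begin{lem}\label{lem:trunc}
For every $\eta>0$ there is a finite nonempty set $S=S^{-1}\subset\Gamma$ such that the self-adjoint operators
$$T_\rho\eqdef\sum_{s\in S}a_s\otimes\rho(s)$$
satisfy $\|P_\rho-T_\rho\|\leq\eta$ for all unitary representations $\rho$. Moreover, $\|T_{\mathbf 1}\|\leq1$ and $\|T_{\lambda_\Gamma}\|\leq\e^{-\lambda_0}$.
\end{lem}

\begin{proof}
Let $K_S(x,y)=\sum_{\gamma\notin S}H(x,\gamma y)$. Since $\rho$ is unitary,
$$|(P_\rho-T_\rho)f(x)|\leq\int_\F K_S(x,y)|f(y)|\,\mathrm dy,$$
so $\|P_\rho-T_\rho\|\leq\|K_S\|_{L^2(\F\times\F)}$. By dominated convergence, this tends to $0$ as $S$ increases to $\Gamma$. The last two bounds hold because $T_{\mathbf 1}$ and $T_{\lambda_\Gamma}$ have nonnegative kernels, dominated by the heat kernels of $X$ and $\Xt$.
\end{proof}

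Fix such a set $S$. For $m\geq1$ we have
$$T_\rho^m=\sum_{\gamma\in\Gamma}a^{(m)}_\gamma\otimes\rho(\gamma),\qquad a^{(m)}_\gamma\eqdef\sum_{\substack{s_1,\ldots,s_m\in S\\ s_1\cdots s_m=\gamma}}a_{s_1}\cdots a_{s_m}.$$
Let $m\geq2$. A product $a_{s_1}\cdots a_{s_m}$ of Hilbert--Schmidt operators with nonnegative kernels is trace class. Its trace is nonnegative, and is unchanged by cyclic rotation of the word $(s_1,\ldots,s_m)$. Put $w_m(\gamma)\eqdef\Tr a^{(m)}_\gamma\geq0$, and let $F_n(\gamma)$ count the fixed points of $\phi_n[\gamma]$. The character of $\rho_{\phi_n}$ is $F_n-1$, whence the trace formula
\begin{equation}\label{eq:trace}
\Tr T_{\rho_{\phi_n}}^m=\sum_{\gamma\in\Gamma}\big(F_n(\gamma)-1\big)w_m(\gamma).
\end{equation}
This is a finite sum. From now on, the constants implied by $\lesssim$ may depend on $X$ and $S$, but not on $j$, $m$ or $n$.

\begin{lem}\label{lem:sums}
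For $m\geq2$ and $j\geq1$,
$$\sum_{\gamma\in\Gamma}w_m(\gamma)\lesssim1,\qquad\quad\sum_{\gamma\in\Gamma}\|a^{(j)}_\gamma\|_{\HS}^2\lesssim\e^{-2\lambda_0j}.$$
\end{lem}

\begin{proof}
The first sum is $\Tr T_{\mathbf 1}^m$, which is at most $\|T_{\mathbf 1}\|_{\HS}^2$ because $\|T_{\mathbf 1}\|\leq1$. For the second, let $Jf=f\otimes\delta_{\id}$. Then $T_{\lambda_\Gamma}^jJf=\sum_\gamma a_\gamma^{(j)}f\otimes\delta_{\gamma^{-1}}$, so the sum equals
$$\|T_{\lambda_\Gamma}^jJ\|_{\HS}^2\leq\|T_{\lambda_\Gamma}\|^{2(j-1)}\|T_{\lambda_\Gamma}J\|_{\HS}^2\leq\e^{-2\lambda_0(j-1)}\sum_{s\in S}\|a_s\|_{\HS}^2.\qedhere$$
\end{proof}

\section{Geometric preliminaries}\label{sec:geom}

\subsection{The group $\Gamma$}
This section concerns only the abstract group $\Gamma$. We may therefore realize it as a torsion-free cocompact discrete subgroup of $\mathrm{PSL}_2(\R)$, acting on the upper half-plane $\mathbb H$ with hyperbolic distance $d$. Each $g\neq\id$ is conjugate in $\mathrm{PSL}_2(\R)$ to the dilation $\zeta\mapsto\e^{\ell(g)}\zeta$, where $\ell(g)=\inf_\zeta d(\zeta,g\zeta)$. By cocompactness, $\ell(g)\geq\ell_0$ for some constant $\ell_0>0$. For a given integer $r\neq0$, the element $g^r$ is nontrivial and determines the oriented axis and the translation length of $g$. Hence
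\begin{equation}\label{eq:roots}
h\mapsto h^r\ \text{ is injective on $\Gamma$ for every integer $r\neq0$.}
\end{equation}
We write $\Gamma_{\rm p}$ for the set of \emph{primitive} elements, those which are neither the identity nor of the form $g^k$ with $k\geq2$.

\subsection{Chords of periodic curves}
Here is the form of Hopf's result that we need.

\begin{lem}\label{lem:chord}
Let $m>0$ and $k>1$, and let $z:\R\to\C$ be continuous with $z(\tau+m)=z(\tau)+k$ for all $\tau$. Then $z(\tau+u)=z(\tau)+1$ for some $\tau\in\R$ and $u\in(0,m)$.
\end{lem}

\begin{proof}
The function $\Phi(\tau,u)=z(\tau+u)-z(\tau)-1$ equals $-1$ for $u=0$ and $k-1>0$ for $u=m$. Suppose that it has no zero on the strip $\R\times[0,m]$. It then has a continuous argument $\theta$ with $\theta(\cdot,0)=\pi$, and $\theta(\cdot,m)$ is a constant $\theta_*\in2\pi\Z$.

The periodic function $\operatorname{Im}z$ has a minimum at some $\tau_-$ and a maximum at some $\tau_+$. Since $\operatorname{Im}\Phi(\tau_-,\cdot)\geq0$, the function $\theta(\tau_-,\cdot)$ stays in $[0,\pi]$, so $\theta_*=0$. Since $\operatorname{Im}\Phi(\tau_+,\cdot)\leq0$, the function $\theta(\tau_+,\cdot)$ stays in $[\pi,2\pi]$, so $\theta_*=2\pi$. This is a contradiction.
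\end{proof}

\subsection{Cutting a non-primitive word}
Fix $o\in\mathbb H$ and set
$$R\eqdef\max_{s\in S}d(o,so),\qquad B\eqdef\{b\in\Gamma\ :\ d(o,bo)\leq2R\}.$$
The set $B$ is finite.

\begin{lem}\label{lem:cut}
Let $m\geq2$ and $s_1,\ldots,s_m\in S$ with $s_1\cdots s_m\notin\Gamma_{\rm p}$. Some cyclic rotation $(t_1,\ldots,t_m)$ of this word satisfies
\begin{equation}\label{eq:cut}
t_1\cdots t_j=hb,\qquad t_{j+1}\cdots t_m=b^{-1}h^{k-1},
\end{equation}
with $h\in\Gamma$, $b\in B$, and integers $1\leq j\leq m-1$ and $0\leq k\leq Rm/\ell_0$, $k\neq1$.
\end{lem}

\begin{proof}
If $s_1\cdots s_m=\id$, keep the word and take $j=1$, $k=0$, $h=s_1$, $b=\id$. Otherwise $s_1\cdots s_m=g^k$ with $g\neq\id$ and $k\geq2$, and $k\ell_0\leq d(o,g^ko)\leq Rm$.

Extend $(s_i)$ to an $m$-periodic sequence indexed by $\Z$. Define $\gamma_i$ by $\gamma_0=\id$ and $\gamma_i=\gamma_{i-1}s_i$, so that $\gamma_{i+m}=g^k\gamma_i$. Join consecutive points $c(i)=\gamma_io$ by geodesic segments of constant speed. This gives an $R$-Lipschitz path $c:\R\to\mathbb H$ with $c(\tau+m)=g^kc(\tau)$. In coordinates where $g$ is the dilation by $\e^{\ell(g)}$, Lemma \ref{lem:chord} applies to $z=\ell(g)^{-1}\log c$. It yields $\tau\in\R$ and $u\in(0,m)$ with
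$$c(\tau+u)=g\,c(\tau).$$

Choose integers $i$ and $j$ with $|i-\tau|\leq\frac12$, $|j-u|\leq1$ and $1\leq j\leq m-1$. Then
$$d(\gamma_{i+j}o,g\gamma_io)\leq d\big(c(i+j),c(\tau+u)\big)+d\big(gc(\tau),gc(i)\big)\leq\tfrac32R+\tfrac12R,$$
so $\gamma_{i+j}=g\gamma_ib$ for some $b\in B$. Put $h=\gamma_i^{-1}g\gamma_i$ and $t_r=s_{i+r}$. We get $t_1\cdots t_j=\gamma_i^{-1}\gamma_{i+j}=hb$ and $t_1\cdots t_m=\gamma_i^{-1}\gamma_{i+m}=h^k$, which is \eqref{eq:cut}.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec:proof}

\subsection{Outline of the proof}
We apply \eqref{eq:trace} with $n\geq2$ and the even integer
\begin{equation}\label{eq:m}
m\eqdef2\Big\lceil\frac{\log n}{\lambda_0}\Big\rceil,
\end{equation}
and we separate the primitive elements from the others. The two bounds that we need are
\begin{align}
\sum_{\gamma\in\Gamma_{\rm p}}\big|\E_n[F_n(\gamma)]-1\big|\,w_m(\gamma)&\lesssim\frac{(\log n)^A}{n},\label{term1}\\
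\sum_{\gamma\notin\Gamma_{\rm p}}w_m(\gamma)&\lesssim m^3\e^{-\lambda_0m},\label{term2}
\end{align}
where $A>0$ depends only on the genus. The second sum includes the identity. We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\alpha=\lambda_0/2-\varepsilon$, which we may assume to be nonnegative. The two spectra agree on $[0,\alpha]$, with multiplicity, exactly when $\lnew(X_n)>\alpha$. Given $\beta<2\varepsilon/\lambda_0=1-2\alpha/\lambda_0$, pick $\alpha'>\alpha$ with $\beta<1-2\alpha'/\lambda_0$. Take $S$ from Lemma \ref{lem:trunc} with $\eta=\e^{-\alpha}-\e^{-\alpha'}$, and write $T=T_{\rho_{\phi_n}}$.

If $\lnew(X_n)\leq\alpha$, then $\|T\|\geq\e^{-\alpha'}$ by \eqref{eq:norm}. As $T$ is self-adjoint and $m$ is even, we always have $\Tr T^m\geq\|T\|^m\geq0$. Markov's inequality gives
$$\pp_n\big(\lnew(X_n)\leq\alpha\big)\leq\e^{\alpha'm}\,\E_n[\Tr T^m].$$
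We insert \eqref{eq:trace}, and use \eqref{term1} on $\Gamma_{\rm p}$. Outside $\Gamma_{\rm p}$ we use $|F_n(\gamma)-1|\leq n$ and \eqref{term2}. Since $\e^{-\lambda_0m}\leq n^{-2}$ and $\e^{\alpha'm}\leq\e^{2\alpha'}n^{2\alpha'/\lambda_0}$, we obtain
$$\pp_n\big(\lnew(X_n)\leq\alpha\big)\lesssim\e^{2\alpha'}n^{2\alpha'/\lambda_0}\,\frac{(\log n)^A+(\log n)^3}{n}=O(n^{-\beta}).\qedhere$$
\end{proof}

\subsection{The sum over primitive elements}
Let $\ell_w(\gamma)$ be the least length of a word in the standard generators of $\Gamma$ that represents a conjugate of $\gamma$.

\begin{thm}[Magee--Naud--Puder {\cite[Theorem 1.11]{MNP}}]\label{thm:MNP}
There is $A>0$, depending only on the genus, with the following property. For any $C>0$, if $\gamma\in\Gamma_{\rm p}$ and $\ell_w(\gamma)\leq C\log n$, then
$$\E_n[F_n(\gamma)]=1+O\Big(\frac{(\log n)^A}{n}\Big),$$
with an implied constant depending only on $C$ and the genus.
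\end{thm}

If $w_m(\gamma)\neq0$, then $\gamma$ is a product of $m$ elements of the finite set $S$, so $\ell_w(\gamma)\lesssim m\lesssim\log n$ by \eqref{eq:m}. Theorem \ref{thm:MNP} thus applies uniformly to all nonzero terms of \eqref{term1}. The first bound of Lemma \ref{lem:sums} now gives \eqref{term1}.

\subsection{The sum over non-primitive elements}

\begin{propo}\label{prop:np}
The bound \eqref{term2} holds for every integer $m\geq2$.
\end{propo}

\begin{proof}
The left-hand side is the sum of $\Tr(a_{s_1}\cdots a_{s_m})$ over the words in $S^m$ whose product is not in $\Gamma_{\rm p}$. These traces are nonnegative and invariant under rotation. By Lemma \ref{lem:cut}, each such word is one of the $m$ rotations of a word satisfying \eqref{eq:cut} for some $j,k,b,h$. Summing separately over the first $j$ letters and the last $m-j$ letters, we find
$$\sum_{\gamma\notin\Gamma_{\rm p}}w_m(\gamma)\leq m\sum_{j,k,b}\ \sum_{h\in\Gamma}\Tr\Big(a^{(j)}_{hb}\,a^{(m-j)}_{b^{-1}h^{k-1}}\Big),$$
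where $(j,k,b)$ runs over the $O(m^2)$ triples allowed in Lemma \ref{lem:cut}.

Fix one triple. The map $h\mapsto hb$ is injective, and so is $h\mapsto b^{-1}h^{k-1}$, by \eqref{eq:roots} and $k\neq1$. Using $|\Tr(aa')|\leq\|a\|_{\HS}\|a'\|_{\HS}$ and Cauchy--Schwarz, we bound the sum over $h$ by
$$\Big(\sum_{\gamma\in\Gamma}\|a^{(j)}_\gamma\|_{\HS}^2\Big)^{1/2}\Big(\sum_{\gamma\in\Gamma}\|a^{(m-j)}_\gamma\|_{\HS}^2\Big)^{1/2}.$$
Since $j\geq1$ and $m-j\geq1$, Lemma \ref{lem:sums} shows that this is $\lesssim\e^{-\lambda_0j}\e^{-\lambda_0(m-j)}=\e^{-\lambda_0m}$.
\end{proof}

This completes the proof of Theorem \ref{main1}.

\begin{rem}
Let $\mu$ be a finitely supported probability measure on $\Gamma$. The same argument, with the numbers $\mu(s)$ in place of the operators $a_s$, gives
$$\mu^{*m}(\Gamma\setminus\Gamma_{\rm p})\leq C_\mu\, m^3\,\|\lambda_\Gamma(\mu)\|^m.$$
This recovers the random walk estimate of \cite[\S 5]{MPV}, and the surface group case of \cite[Theorem 0.1]{dlS}.
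\end{rem}

\section{Strong convergence}\label{sec:strong}

We finish with the second theorem. The argument is that of \cite[\S 5]{HMN}, with Lemma \ref{lem:trunc} in place of the Gaussian tail estimates.

\begin{proof}[Proof of Theorem \ref{main2}]
By strong convergence, $\lambda_\Gamma(z)\mapsto(\rho_k(z))_k$ extends to a $*$-homomorphism from the reduced $C^*$-algebra of $\Gamma$ to the quotient $\prod_k\mathcal B(V_{n_k}^0)/\bigoplus_k\mathcal B(V_{n_k}^0)$, whose norm is the upper limit of the norms. After tensoring with a matrix algebra it is still a $*$-homomorphism, hence a contraction. So for any finite family of square matrices $M_s$ of the same size,
\begin{equation}\label{eq:amp}
\limsup_{k\to+\infty}\Big\|\sum_sM_s\otimes\rho_k(s)\Big\|\leq\Big\|\sum_sM_s\otimes\lambda_\Gamma(s)\Big\|.
\end{equation}

Let $\eta>0$ and take $S$ from Lemma \ref{lem:trunc}. The operators $a_s$ are compact, so there is a finite rank orthogonal projection $\Pi$ on $L^2(\F)$ with $\sum_{s\in S}\|a_s-\Pi a_s\Pi\|\leq\eta$. For $M_s=\Pi a_s\Pi$, the right-hand side of \eqref{eq:amp} is the norm of a compression of $T_{\lambda_\Gamma}$, so it is at most $\e^{-\lambda_0}$. Therefore, by \eqref{eq:norm},
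$$\limsup_{k\to+\infty}\exp\big(-\lnew(X_{n_k})\big)=\limsup_{k\to+\infty}\|P_{\rho_k}\|\leq\e^{-\lambda_0}+2\eta.$$
Letting $\eta\to0$ gives $\liminf_k\lnew(X_{n_k})\geq\lambda_0$.
\end{proof}

\end{document}
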